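\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Symp}{\mathrm{Diff}^1_\omega(X)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Toral automorphisms and symplectic diffeomorphisms]{On ergodic optimization for toral automorphisms and symplectic diffeomorphisms}
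\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an ergodic toral automorphism, or a $C^1$ generic symplectic diffeomorphism, has typically periodic optimization for Lipschitz or H\"older functions if and only if it is Anosov.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
Ergodic optimization studies the invariant measures that give a function its largest average. For a continuous self-map $T$ of a compact metric space $X$, write $\cM_T$ for the set of invariant probability measures. For a continuous function $\phi$, put
\[
\beta(\phi):=\max_{\nu\in\cM_T}\int\phi\dif\nu .
\]
A measure realizing this maximum is called {\bf maximizing}. We say that {\bf typically periodic optimization} ({\bf TPO}) holds in a space of functions if each member of some open and dense subset has a unique maximizing measure, carried by a periodic orbit.

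The experiments of Hunt and Ott \cite{HO96} suggested that periodic optimization is typical whenever the dynamics is chaotic and the functions are regular. This expectation is discussed in the surveys of Bochi \cite{Boc18} and Jenkinson \cite{Jen19}, and it is now known as the TPO conjecture. Yuan and Hunt \cite{YH99} formulated its uniformly hyperbolic case. For Lipschitz and H\"older functions, that case was proved by Contreras \cite{Con16} for expanding maps, and by Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} for hyperbolic systems. Later work reached classes of non-uniformly expanding unimodal maps (B.~Gao and R.~Gao \cite{GG24}), expanding Thurston maps (Li and Zhang \cite{LZ25}), and sofic shifts (Huang, Jenkinson, Xu and Zhang \cite{HJXZa}). Simultaneous perturbations of the map and the function are treated in \cite{HHJL}.

TPO fails trivially for a system without periodic orbits. The first counterexample in which periodic measures are dense in $\cM_T$ is a shift space built in \cite{HJXZa}, and the same authors then found counterexamples among beta-shifts \cite{HJXZb}. These examples are symbolic. To our knowledge it has remained open whether the conjecture can fail for a smooth chaotic system with dense periodic measures, and in particular whether it extends from Anosov automorphisms of tori to all ergodic ones. We answer both questions.

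\subsection{Statement of results}
For $\alpha\in(0,1]$, let $C^{0,\alpha}$ be the Banach space of $\alpha$-H\"older functions on $X$, and let $[\psi]_\alpha$ be the H\"older constant of $\psi$. The Lipschitz case is $\alpha=1$. A matrix $A\in GL(d,\Z)$ induces an automorphism of $\R^d/\Z^d$. This automorphism is ergodic when no eigenvalue of $A$ is a root of unity, and Anosov when no eigenvalue has modulus one. Here is our main result.

\begin{thm}\label{thm:torus}
Let $T$ be an ergodic toral automorphism and let $\alpha\in(0,1]$. Then TPO holds in $C^{0,\alpha}$ if and only if $T$ is Anosov.

More precisely, if $T$ is not Anosov, then there are a compact invariant set $K$ without periodic points, an invariant measure $\mu$ on $K$, and $\ve>0$, such that $\mu$ is the unique maximizing measure of $-\dist(\cdot,K)^\alpha+\psi$ whenever $[\psi]_\alpha<\ve$.
\end{thm}

The failure persists for very smooth functions, for a different and simpler reason.

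\begin{thm}\label{thm:smooth}
Let $T$ be an ergodic toral automorphism that is not Anosov. Then there are an integer $r$ and a non-empty open subset of $C^r$ none of whose members has a periodic maximizing measure. Consequently TPO fails in $C^{r'}$ for $r\le r'\le\infty$.
\end{thm}

The last theorem shows that the dichotomy in Theorem~\ref{thm:torus} is not confined to algebraic systems.

\begin{thm}\label{thm:symp}
Let $(X,\omega)$ be a closed connected symplectic manifold and let $\alpha\in(0,1]$. For every $f$ in a residual subset of the space $\Symp$ of $C^1$ symplectic diffeomorphisms, TPO holds in $C^{0,\alpha}$ if and only if $f$ is Anosov.
\end{thm}

\begin{rmk} We add a few words on the scope of these results.
\begin{itemize}
\item An ergodic toral automorphism is Bernoulli \cite{Kat71}, it mixes H\"older functions exponentially fast \cite{Lin82}, and its periodic measures are dense in $\cM_T$ \cite{Mar80}. A non-Anosov example is given by the companion matrix of $x^4-x^3-x^2-x+1$.
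\item This example preserves a symplectic form, and the symplectic diffeomorphisms near it are partially hyperbolic and not Anosov. By \cite{ABW09} and Theorem~\ref{thm:symp}, a $C^1$ generic one among them is ergodic and does not have TPO in $C^{0,\alpha}$.
\item The ``if'' parts of Theorems~\ref{thm:torus} and~\ref{thm:symp} are due to \cite{HLMXZ}. Our contribution is the converse.
\item We do not decide the toral case in $C^r$ for small $r\ge1$. In Theorem~\ref{thm:symp} the open set of functions that we find depends on $f$, so nothing is claimed about joint perturbations as in \cite{HHJL}.
\end{itemize}
\end{rmk}

\subsection{Comments on the proof}
Our estimates resemble those of \cite{GG24}. That paper avoids sub-actions by estimating
\[
\gamma(\phi):=\sup_{n\ge1,\ x\in X}\big(\cS_n\phi(x)-n\beta(\phi)\big),\qquad \cS_n\phi:=\sum_{0\le t<n}\phi\circ T^t .
\]
An arbitrary orbit is cut into pieces, each piece is compared with a periodic orbit, and the resulting bound on $\gamma(\phi)$ is locally uniform in $\phi$. Together with the subordination lemma of Morris \cite{Mor07}, this confines the maximizing measures of an open set of functions to one subsystem. In \cite{GG24} the subsystem is expanding, and TPO follows. Here we confine the maximizing measures to a subsystem on which they cannot be periodic. Our bounds contain a negative term that measures the distance to the subsystem, so the confinement can be read off directly.

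In a hyperbolic system, closing an orbit segment of length $q$ with a jump of size $r$ changes its Birkhoff sums by $O(r^\alpha)$. An error in a neutral direction does not decay, so it may cost as much as $qr^\alpha$. For Theorem~\ref{thm:torus} we build $K$ from a hierarchy of words of lengths $q_k$, with two properties. First, the averages of a H\"older function along the words of level $k$ agree up to $O(r_k^\alpha)$, where $r_k$ decreases geometrically. Second, the neutral coordinate at scale $r_k$ records the position inside such a word. An orbit that breaks the hierarchy at level $k$ must then stay away from $K$ long enough to pay for whatever it gains.

Several ingredients have a history. The description of toral orbits by digits and a neutral coordinate is in the spirit of Lindenstrauss and Schmidt \cite{LS05}. The cancellations that shrink the scales are those of the Prouhet--Thue--Morse sequence. A robustly maximizing measure on an aperiodic subsystem is also the mechanism in \cite{HJXZa}, where the ambient shift is designed for the purpose. The nested elliptic orbits in the proof of Theorem~\ref{thm:symp} resemble the solenoids of Markus and Meyer \cite{MM80}.

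\subsection{Conventions and notations}
\begin{itemize}
\item The exponent $\alpha\in(0,1]$ is fixed throughout.
\item For a periodic orbit $\cO$, its invariant probability measure is $\mu_\cO$.
\item Intervals of times are intervals of integers, and $\#S$ is the number of elements of $S$.
\item For $\theta\in\R$, $\|\theta\|$ is the distance from $\theta$ to $\Z$. For a linear map, $\|\cdot\|$ is the operator norm.
\item Unless it has been fixed, $C$ denotes a constant that may change from line to line.
\end{itemize}

After the preliminaries in \S~\ref{se:pre}, we prove Theorems~\ref{thm:torus} and~\ref{thm:smooth} in \S~\ref{se:torus}, and Theorem~\ref{thm:symp} in \S~\ref{se:symp}. Two arithmetic lemmas are proved in the appendices.

\section{Preliminaries}\label{se:pre}

\subsection{On the reduction to a subsystem}
Anosov toral automorphisms and symplectic Anosov diffeomorphisms of connected manifolds are transitive. The positive halves of our theorems are therefore contained in the following result.

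\begin{thm}[\cite{HLMXZ}]\label{thm:HLMXZ}
For a transitive Anosov diffeomorphism, TPO holds in $C^{0,\alpha}$.
\end{thm}

The negative halves rest on the next notion. For a periodic orbit, an inequality of this kind underlies the locking property of \cite{YH99,BZ15}; see also \cite[Appendix~A]{GG24}.

\begin{defn}
Let $K$ be a non-empty compact invariant set and let $\mu\in\cM_T$. We call $(K,\mu)$ a {\bf binding pair} with constant $C$ if, for all $\psi\in C^{0,\alpha}$, $x\in X$ and $n\ge1$,
\begin{equation}\label{eq:binding}
\Big|\cS_n\psi(x)-n\int\psi\dif\mu\Big|\le C[\psi]_\alpha\Big(1+\sum_{0\le t<n}\dist(T^tx,K)^\alpha\Big).
\end{equation}
\end{defn}

\begin{lem}\label{lem:reduce}
Let $(K,\mu)$ be a binding pair with constant $C$. Then $\mu(K)=1$. If $\phi=-\dist(\cdot,K)^\alpha+\psi$ with $[\psi]_\alpha<1/C$, then $\gamma(\phi)\le1$ and $\mu$ is the unique maximizing measure of $\phi$.
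\end{lem}

\begin{proof}
Put $D=\dist(\cdot,K)^\alpha$, so that $[D]_\alpha\le1$. Applying \eqref{eq:binding} to $D$ at a point of $K$ gives $\int D\dif\mu=0$. Hence $\mu(K)=1$, and
\[
\cS_n\phi-n\int\phi\dif\mu\le1-\big(1-C[\psi]_\alpha\big)\cS_nD .
\]
Integrate against $\nu\in\cM_T$, divide by $n$ and let $n\to\infty$. It follows that $\beta(\phi)=\int\phi\dif\mu$, that $\gamma(\phi)\le1$, and that every maximizing measure is carried by $K$. By \eqref{eq:binding}, $\mu$ is the only invariant measure on $K$.
\end{proof}

\subsection{On toral automorphisms}
Until the end of \S~\ref{se:torus}, $X=\R^d/\Z^d$, $\pi:\R^d\to X$ is the projection, and $T$ is an ergodic non-Anosov automorphism induced by $A$.

Write $\R^d=E^c\oplus E^h$ and $x=x^c+x^h$, where $E^c$ corresponds to the eigenvalues of modulus one and $E^h$ to the others. Let $W\subset E^c$ be the space of vectors whose full $A$-orbit is bounded. It is smaller than $E^c$ when $A|_{E^c}$ has non-trivial Jordan blocks. Choose a Euclidean norm such that $E^c\perp E^h$, $A|_W$ is an isometry, and every non-zero vector of $\Z^d$ is longer than $\|A\|+1$. We use the induced distance on $X$; the space $C^{0,\alpha}$ does not depend on this choice. The map $A|_W$ is an orthogonal sum of plane rotations by angles $2\pi\theta_1,\dots,2\pi\theta_{d_0}$, where $1\le d_0\le d/2$ and each $\theta_i$ is irrational.

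We use two standard facts about $E^h$. First, for a bounded sequence $a=(a_t)_{t\in\Z}$ in $\Z^d$, the recursion
\[
h_{t+1}=Ah_t+a_t^h
\]
has a unique bounded solution $h_t(a)\in E^h$. It satisfies $|h_t(a)|\le C\sup_j|a_j|$, and it is continuous in $a$ for the product topology when the $a_j$ range over a finite set. Second, there is $\chi>0$ such that
\begin{equation}\label{eq:hyp}
|A^te|\le Ce^{-\chi\min(t,n-t)}\big(|e|+|A^ne|\big),\qquad e\in E^h,\quad 0\le t\le n .
\end{equation}

\begin{lem}\label{lem:linear}
The following hold, with a constant $C_A$ depending only on $A$ and the norm.
\begin{itemize}
\item[(1)] Let $Z$ be a finite interval, $\Lambda\ge1$, and $S\subset Z$ with $\#S\ge\max(\#Z/\Lambda,2d)$. Then for every $e\in E^c$,
\[
\max_{t\in Z}|A^te|\le C_A\Lambda^{d-1}\max_{t\in S}|A^te| .
\]
\item[(2)] If $x\in\R^d$ and $|A^tx|\le1$ for $0\le t<n$, then $\sum_{0\le t<n}\dist(A^tx,W)\le C_A$.
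\item[(3)] For every $\ve>0$ there are $\xi_1,\xi_2\in\Z^d$ with $\xi_1^c,\xi_2^c\in W$ and $0<|\xi_2^c|\le\ve|\xi_1^c|$.
\end{itemize}
\end{lem}

\begin{proof}
Split $e\in E^c$ into complex generalized eigenvectors $e_\lambda$. Then $p_\lambda(t):=\lambda^{-t}A^te_\lambda$ is a vector polynomial of degree less than $d$, and $|A^te|$ is comparable to $\max_\lambda|p_\lambda(t)|$.

(1). The set $S$ contains $d$ points at mutual distances at least $\#Z/(2d\Lambda)$. Apply Lagrange interpolation at these points to each $p_\lambda$.

(2). The contribution of $x^h$ is bounded by \eqref{eq:hyp}. For $e=x^c$ we have
\[
\dist(A^te,W)\le C\sum_\lambda|(A-\lambda)A^te_\lambda|=C\sum_\lambda|p_\lambda(t+1)-p_\lambda(t)| .
\]
Each real coordinate of $p_\lambda$ is bounded at the integers of $[0,n]$ and has at most $d$ monotone pieces. So the sum over $t$ is bounded.

(3). Let $p$ be the minimal polynomial over $\mathbb Q$ of an eigenvalue $\lambda$ of modulus one. Choose a non-zero $\xi_1\in\Z^d\cap\ker p(A)$. Since $A$ is semisimple on this kernel, $\xi_1^c\in W$. Since $p$ is irreducible, it is the minimal polynomial of $A$ at $\xi_1$, so $\xi_1^c\ne0$. Take $\xi_2=(A^n-I)\xi_1$, where $n\ge1$ is such that $A^n|_W$ is close to the identity.
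\end{proof}

\subsection{On rotations and polynomials}
The two lemmas below are proved in \S~\ref{app:prime} and \S~\ref{app:poly}. Given an integer $J>8$, we call $\theta\in\R$ {\bf $J$-good} if $\|j\theta\|\ge1/(2J^2)$ for $1\le j\le J$.

\begin{lem}\label{lem:prime}
If $\theta$ is $J$-good, then $m\theta$ is $J$-good for all but at most two primes $m\in(J/2,J]$.
\end{lem}

A {\bf proper truncation} of a polynomial $P=\sum_i p_ix^i$ is a sum $\sum_{i<j}p_ix^i$ with $1\le j\le\deg P$.

\begin{lem}\label{lem:poly}
For $N\ge3$, the polynomial
\[
P_N(x):=(1+x^3)\prod_{i=1}^N\big(1-x^{2^i}\big)
\]
has coefficients in $\{-1,0,1\}$ and vanishes at $1$ to order exactly $N$. Each of its proper truncations vanishes at $1$ to order at most $2$.
\end{lem}

\section{Proof of the main results}\label{se:torus}

By Theorem~\ref{thm:HLMXZ} and Lemma~\ref{lem:reduce}, Theorem~\ref{thm:torus} follows from the next proposition, whose proof occupies \S\S~\ref{sse:words}--\ref{sse:bound}.

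\begin{prop}\label{prop:binding}
There is a binding pair $(K,\mu)$ such that $K$ contains no periodic point.
\end{prop}

\subsection{Constructing the words}\label{sse:words}
The parameters are chosen in the following order.
\begin{itemize}
\item Fix an integer $g\ge\max(d+11,1/\alpha)$. Put $N=2d(g+1)$, $P^1=P_N$ and $P^2=P_{2N}$.
\item Take a large integer $J$. Finitely many lower bounds on $J$ will be used, all depending only on $A$, the norm and $g$.
\item Take $\xi_1,\xi_2$ from Lemma~\ref{lem:linear}~(3), with $\ve=J^{-g}$.
\item Take a large integer $q_0$ such that all the numbers $q_0\theta_i$ are $J$-good. By equidistribution, the integers failing this have upper density at most $d_0/J<1$. The required size of $q_0$ is specified in Lemma~\ref{lem:embed}.
\end{itemize}
For large $J$ there are more than $2d_0$ primes in $(J/2,J]$. By Lemma~\ref{lem:prime} we can choose such primes $m_k$ inductively so that, with $q_{k+1}=m_kq_k$, all the numbers $q_k\theta_i$ are $J$-good. The isometry $R_k:=A^{-q_k}|_W$ then satisfies
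\begin{equation}\label{eq:nonres}
|(I-R_k^j)z|\ge2J^{-2}|z|,\qquad z\in W,\quad1\le j\le J .
\end{equation}
Dirichlet's theorem gives an integer $1\le l_k\le\sqrt J$ with
\begin{equation}\label{eq:Dir}
\|I-R_k^{l_k}\|\le2\pi/\lfloor J^{1/(2d_0)}\rfloor\le J^{-1/(2d)} .
\end{equation}

A {\bf word} of length $q$ is a sequence $w=(w(0),\dots,w(q-1))$ of vectors of $\Z^d$, called digits, whose $E^c$-components lie in $W$. Words of equal length are added termwise. Put
\[
\sigma_t(w):=\sum_{0\le j<t}A^{-j-1}w(j)^c\quad(0\le t\le q),\qquad\sigma(w):=\sigma_q(w).
\]
The solutions of $z_{t+1}=Az_t+w(t)^c$ are $z_t=A^t(z_0+\sigma_t(w))$.

For each $k\ge0$ we define four words $w_k^b$ of length $q_k$, indexed by pairs of bits $b=(b_1,b_2)\in\{0,1\}^2$. They will have the form
\begin{equation}\label{eq:affine}
w_k^b=w_k^{00}+b_1F_k^1+b_2F_k^2 .
\end{equation}
Let $w_0^{00}$ be the zero word. For $e=1,2$, let $F_0^e$ have the digit $\xi_e$ at position $\lfloor eq_0/3\rfloor$ and zeros elsewhere. Given the words of level $k$, define the concatenation
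\[
w_{k+1}^b:=w_k^{c_0(b)}w_k^{c_1(b)}\cdots w_k^{c_{m_k-1}(b)},
\]
where $c_i(b)\in\{0,1\}^2$ is chosen as follows. Put $i_1=3$ and $i_2=5+l_k\deg P^1$.
\begin{itemize}
\item The first bit of $c_i(b)$ is $1$ for $i=1$, and $0$ otherwise.
\item Suppose $i=i_e+jl_k$ and the coefficient of $x^j$ in $P^e$ is $1$ (respectively $-1$). Then the second bit of $c_i(b)$ is $b_e$ (respectively $1-b_e$). For all other $i$ it is $0$.
\end{itemize}
For large $J$ we have $i_2+l_k\deg P^2<m_k-1$, so every word of level $k+1$ begins and ends with $w_k^{00}$. Since $P^1(1)=P^2(1)=0$,
\begin{equation}\label{eq:balanced}
\#\{i:c_i(b)=c\}\ \text{ does not depend on $b$, for each }c\in\{0,1\}^2 .
\end{equation}
Formula \eqref{eq:affine} holds at level $k+1$: the word $F_{k+1}^e$ consists of zeros and of copies of $\pm F_k^2$, placed according to the coefficients of $P^e$. In particular, the vectors $u_k:=\sigma(F_k^1)$ and $v_k:=\sigma(F_k^2)$ satisfy
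\begin{equation}\label{eq:uv}
u_{k+1}=R_k^{i_1}P^1(R_k^{l_k})v_k,\qquad v_{k+1}=R_k^{i_2}P^2(R_k^{l_k})v_k .
\end{equation}

Let $H_k^e$ be the smallest interval containing the positions of the non-zero digits of $F_k^e$. Its {\bf core} is obtained by removing its first element. For $t$ outside this core, $\sigma_t(F_k^e)$ is either $0$ or $\sigma(F_k^e)$. The cores of level $0$ are empty, and $H_k^1$ always lies to the left of $H_k^2$.

For $k\ge1$, we call $H_k^1$, $H_k^2$ and the three remaining intervals of $[0,q_k)$ the {\bf zones} of level $k$. Each zone has at least $q_{k-1}$ elements. On $H_k^e$ the digits of $w_k^b$ depend only on $b_e$, and on the other three zones they do not depend on $b$.

We introduce three scales:
\[
r_k:=J^3|u_k|,\qquad\delta_k:=J^{d+1}r_k,\qquad s_{k+1}:=J^{-5}|v_k|\qquad(k\ge0).
\]

\begin{lem}\label{lem:scales}
\begin{itemize}
\item[(1)] For $k\ge0$ we have $|v_k|\le J^{-g}|u_k|$, $|u_{k+1}|\le J^{-g}|v_k|$ and $|v_{k+1}|\ge J^{-4N}|v_k|$.
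\item[(2)] If $k\ge1$ and $t$ lies in the core of $H_k^e$, then $|\sigma_t(F_k^e)|\ge2s_k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be $P^1$, $P^2$, $P^2/P^1$, or a proper truncation of $P^1$ or $P^2$. Write $Q=(1-x)^jQ_1$, where $Q_1(1)$ is a non-zero integer. This finite list does not depend on $J$. So for large $J$, \eqref{eq:nonres} and \eqref{eq:Dir} give
\begin{equation}\label{eq:Q}
\tfrac12(2J^{-2})^j|z|\le|Q(R_k^{l_k})z|\le J^{1-j/(2d)}|z|,\qquad z\in W .
\end{equation}
Now (1) follows from \eqref{eq:uv} and the choice of $\xi_1,\xi_2$.

We prove (2) by induction. Let $t=iq_k+t'$, with $0\le t'<q_k$, lie in the core of $H_{k+1}^e$. Suppose first that the $i$-th piece of $F_{k+1}^e$ is $\pm F_k^2$ and that $t'$ lies in the core of $H_k^2$. Then $k\ge1$, and
\[
|\sigma_t(F_{k+1}^e)|\ge2s_k-J|v_k|\ge2s_{k+1}.
\]
In every other case, $\sigma_t(F_{k+1}^e)=R_k^{i_e}Q(R_k^{l_k})v_k$ for a proper truncation $Q$ of $P^e$. By Lemma~\ref{lem:poly} and \eqref{eq:Q}, its norm is at least $2J^{-4}|v_k|\ge2s_{k+1}$.
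\end{proof}

Assertion (1) implies, for $k\ge1$,
\begin{equation}\label{eq:scales}
r_k\le J^{-2g}r_{k-1},\qquad s_{k+1}\le J^{-2g}s_k,\qquad\delta_k\le J^{-2}s_k .
\end{equation}
It also implies that the ratio of any two of $r_{k-1},r_k,\delta_k,s_k,s_{k+1}$ is bounded independently of $k$. We refer to this as {\bf bounded geometry}.

Let $\zeta_k\in W$ be the solution of $\zeta_k+\sigma(w_k^{00})=R_k\zeta_k$, and put
\[
z_t^{k,b}:=A^t\big(\zeta_k+\sigma_t(w_k^b)\big),\qquad0\le t\le q_k .
\]
Each of these four paths starts at $\zeta_k$ and ends within $|u_k|+|v_k|\le r_k$ of $\zeta_k$. The path with $b=00$ is closed.

\begin{lem}\label{lem:separate}
\begin{itemize}
\item[(1)] For $k\ge0$, $0\le i<m_k$ and $0\le t<q_k$, we have $|z_{iq_k+t}^{k+1,b}-z_t^{k,c_i(b)}|\le J^2|u_k|$.
\item[(2)] Let $k\ge1$ and $t,t'\in[0,q_k)$. Suppose that $t\equiv t'\pmod{q_0}$ and $|z_t^{k,b}-z_{t'}^{k,b'}|<s_k$. Then $t=t'$. If moreover $t$ lies in the core of $H_k^e$, then $b_e=b'_e$.
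\end{itemize}
\end{lem}

\begin{proof}
(1). Drop the index $k$ from $R_k,m_k,u_k,v_k$, and write $c_i(b)=(c_{i,1},c_{i,2})$. Put $o_i^b=z_{iq_k}^{k+1,b}-\zeta_k$. The difference in (1) equals $A^to_i^b$. We have $o_{i+1}^b=R^{-1}(o_i^b+c_{i,1}u+c_{i,2}v)$, so
\[
o_i^b=R^{-i}\Big(o_0+\sum_{j<i}R^j(c_{j,1}u+c_{j,2}v)\Big),\qquad o_0:=\zeta_{k+1}-\zeta_k .
\]
Let $o_*=(R^m-I)^{-1}Ru$. Then $|u|/2\le|o_*|\le J^2|u|/2$. The equation $o_m^{00}=o_0$ and \eqref{eq:nonres} give $|o_0-o_*|\le J^3|v|/2$. Since $o_*+Ru=R^mo_*$, the following hold with errors at most $J^3|v|$:
\begin{equation}\label{eq:carrier}
\begin{gathered}
o_0^b\approx o_*,\qquad o_1^b\approx R^{-1}o_*,\qquad o_1^b+u\approx R^{m-1}o_*,\\
o_i^b\approx R^{m-i}o_*\quad(2\le i<m).
\end{gathered}
\end{equation}
In particular $|o_i^b|\le J^2|u|$, which proves (1).

(2). When $t=t'$, the distance between the two points is
\[
\big|(b_1-b_1')\sigma_t(F_k^1)+(b_2-b_2')\sigma_t(F_k^2)\big| .
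\]
If $t$ lies in the core of $H_k^e$ and $b_e\ne b_e'$, this is at least $2s_k-|u_k|\ge s_k$. So it remains to prove $t=t'$, which we do by induction.

Consider positions $iq_k+t$ and $i'q_k+t'$ of level $k+1$, with $t,t'\in[0,q_k)$, that satisfy the hypothesis for the indices $b,b'$. Put $c=c_i(b)$ and $c'=c_{i'}(b')$. If $k=0$, then $t=t'$ by the congruence. If $k\ge1$, then by (1)
\[
|z_t^{k,c}-z_{t'}^{k,c'}|<s_{k+1}+2J^2|u|<s_k ,
\]
and the inductive hypothesis applies. In both cases $t=t'$, and the $e$-th bits $c_e,c_e'$ of $c,c'$ agree if $t$ lies in the core of $H_k^e$. Therefore
\[
s_{k+1}>\big|o_i^b-o_{i'}^{b'}+(c_1-c_1')\sigma_t(F_k^1)+(c_2-c_2')\sigma_t(F_k^2)\big| .
\]
Here the third term is $0$ or $(c_1-c_1')u$, and the fourth has norm at most $|v|$.

Suppose $i\ne i'$. By \eqref{eq:carrier}, the right side is within $3J^3|v|$ of $|(I-R^j)o_*|$ for some $1\le j\le m$. By \eqref{eq:nonres} it is at least $J^{-2}|u|-3J^3|v|>s_{k+1}$. This contradiction shows that $i=i'$.
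\end{proof}

\subsection{Constructing the subsystem}
Consider triples $(a,z,\tau)$ with $a\in\{0,\xi_1,\xi_2\}^\Z$, $z\in W^\Z$ and $\tau\in\Z/q_0\Z$, such that $z_{t+1}=Az_t+a_t^c$ for all $t$. The shift acts on them by shifting $a$ and $z$ and adding $1$ to $\tau$. Let $Y$ be the set of triples satisfying the following condition for every $k\ge0$.
\begin{itemize}
\item[$(\mathrm Y_k)$] There is a partition of $\Z$ into intervals $[t_0,t_0+q_k)$ with $\tau+t_0\equiv0\pmod{q_0}$. For each of these intervals there is $b$ such that $a_{t_0+t}=w_k^b(t)$ and $|z_{t_0+t}-z_t^{k,b}|\le r_k$ for $0\le t<q_k$.
\end{itemize}
These conditions are closed and shift invariant, and $(\mathrm Y_0)$ defines a compact set. By Lemma~\ref{lem:separate}~(1) and \eqref{eq:scales}, the periodic extension of $(w_j^{00},z^{j,00})$, with $\tau=0$, satisfies $(\mathrm Y_k)$ for all $k\le j$. Hence $Y$ is non-empty and compact.

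For a triple in $Y$, the sequence $x_t=z_t+h_t(a)$ satisfies $x_{t+1}=Ax_t+a_t$. So the continuous map
\[
\Pi:Y\to X,\qquad\Pi(a,z,\tau):=\pi\big(z_0+h_0(a)\big)
\]
intertwines the shift with $T$. We define $K:=\Pi(Y)$.

\begin{lem}\label{lem:embed}
If $q_0$ is large enough, then $\Pi$ is injective and $K$ contains no periodic point.
\end{lem}

\begin{proof}
Since $\zeta_0=0$, condition $(\mathrm Y_0)$ gives $|z_t+h_t(a)|\le M_0$, with $M_0$ independent of $q_0$. No non-zero vector of $\Z^d$ is periodic under $A$. Hence there is $\ell\ge1$ such that no non-zero $y\in\Z^d$ satisfies $|A^ty|\le2M_0$ for all $0\le t\le\ell$. We require $q_0\ge20\ell$. Then the non-zero digits of an element of $Y$ are at least $5\ell$ places apart.

Let $(a,z,\tau)$ and $(a',z',\tau')$ have the same image, and let $y_t\in\Z^d$ be the difference of the two lifted orbits. Then $|y_t|\le2M_0$ and $y_{t+1}=Ay_t+a_t-a_t'$. If $y_t\ne0$, then $a$ or $a'$ has a non-zero digit in $[t,t+\ell)$. So $y_t$, $y_{t+\ell}$ and $y_{t+2\ell}$ cannot all be non-zero.

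Suppose that $y$ is not identically zero, and let $(t_1,t_2]$ be a maximal interval on which it does not vanish. Then $t_2-t_1\le2\ell$, $a_{t_1}\ne a'_{t_1}$, and
\[
\sum_{t_1\le t\le t_2}A^{-t}a_t=\sum_{t_1\le t\le t_2}A^{-t}a_t' .
\]
Each side has at most one non-zero term, and therefore exactly one. Since $|\xi_1^c|\ne|\xi_2^c|$, the two digits involved are equal. They are not periodic under $A$, so they occupy the same position. This contradicts $a_{t_1}\ne a'_{t_1}$.

Thus $y=0$, which gives $a=a'$ and $z=z'$. The digit $\xi_1$ occurs in $a$, and its position determines $\tau$. So $\Pi$ is injective.

If a point of $K$ has period $p$, then so does its triple, and $q_0\mid p$. Compare a partition in $(\mathrm Y_k)$ with its translate by $p$. Since $2r_k<s_k$, Lemma~\ref{lem:separate}~(2) gives $q_k\mid p$ for every $k\ge1$, which is impossible.
\end{proof}

\subsection{Establishing the bound on Birkhoff sums}\label{sse:bound}
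In this subsection the constants $C$ may depend on all the choices made above, but not on $k,x,n,\psi$.

For $y=\Pi(a,z,\tau)\in K$, put $\tilde y=z_0+h_0(a)$, $a(y)=a_0$ and $\tau(y)=\tau$. These are continuous functions on $K$ by Lemma~\ref{lem:embed}. Hence any two sufficiently close points $y,y'\in K$ satisfy $\tau(y)=\tau(y')$ and $|\tilde y-\tilde y'|=\dist(y,y')$.

Fix $x\in X$ and $n\ge1$. For $0\le t<n$, put $\Delta_t=\dist(T^tx,K)$. Choose $y_t\in K$ and a lift $x_t\in\R^d$ of $T^tx$ with $|x_t-\tilde y_t|=\Delta_t$. Put $a_t=a(y_t)$, $\tau_t=\tau(y_t)$ and $z_t=x_t^c$. There is $\ve_0\in(0,1)$, independent of $x$ and $n$, such that
\begin{equation}\label{eq:lift}
\Delta_t,\Delta_{t+1}\le\ve_0\implies x_{t+1}=Ax_t+a_t\ \text{ and }\ \tau_{t+1}=\tau_t+1 .
\end{equation}
Indeed, $Ty_t$ and $y_{t+1}$ are then close, and $x_{t+1}-Ax_t-a_t$ is a short vector of $\Z^d$.

Let $\overline w_k^b$ be the periodic extension of $w_k^b$, and define the model points
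\[
p_t^{k,b}:=z_t^{k,b}+h_t(\overline w_k^b),\qquad0\le t<q_k .
\]
The points $\pi(p_t^{k,00})$ run through a periodic orbit $\cO_k$ of $T$.

The numbers $q_k$ grow exponentially, while $r_k$ decays at most exponentially. So by \eqref{eq:hyp} we can fix $k_0\ge3$ such that the following hold for $k\ge k_0-1$:
\begin{itemize}
\item $r_k\le\ve_0$ and $q_{k-1}\ge16dJ$;
\item if two sequences in $E^h$ are bounded by $1+\sup_{a\in\{0,\xi_1,\xi_2\}^\Z}|h_0(a)|$ and obey the recursion with the same digits for $q_{k-1}$ steps before and after a given time, then at that time they differ by at most $r_k$.
\end{itemize}
All words of level $k$ begin and end with $w_{k-1}^{00}$. Together with Lemma~\ref{lem:separate}~(1), this gives
\begin{equation}\label{eq:models}
|p_{iq_k+t}^{k+1,b}-p_t^{k,c_i(b)}|\le2r_k,\qquad k\ge k_0-1 .
\end{equation}

\begin{defn}
Let $k\ge k_0$. An interval $[t_0,t_0+q_k)\subset[0,n)$ is a {\bf $k$-block} of type $b$ if $\tau_{t_0}=0$ and, for $0\le t<q_k$,
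\[
\Delta_{t_0+t}\le\ve_0,\qquad a_{t_0+t}=w_k^b(t),\qquad|x_{t_0+t}-p_t^{k,b}|\le\delta_k .
\]
It is {\bf quiet} if fewer than $q_{k-1}/3$ of its times $t$ satisfy $\Delta_t>r_{k+1}$.

A {\bf $k$-label} of a time $t\in[0,n)$ with $\Delta_t\le\ve_0$ is a pair $(\eta,b)$, with $0\le\eta<q_k$, such that
\[
\eta\equiv\tau_t\pmod{q_0},\qquad a_t=w_k^b(\eta),\qquad|z_t-z_\eta^{k,b}|\le J^dr_k .
\]
\end{defn}

We note three direct consequences of the definitions. By \eqref{eq:lift} and Lemma~\ref{lem:separate}~(2), two $k$-blocks are equal or disjoint. By \eqref{eq:models}, each $(k+1)$-block is a union of $k$-blocks. Finally, if $\Delta_t\le r_k$, then $(\mathrm Y_k)$ for $y_t$ provides a $k$-label of $t$ with $|z_t-z_\eta^{k,b}|\le2r_k$.

\begin{clm}\label{clm:block}
If every time in $[t_*-2q_k,t_*+2q_k]$ has a $k$-label, then $t_*$ lies in a $k$-block.
\end{clm}

\begin{proof}
Choose labels $(\eta_t,b^t)$. By \eqref{eq:lift}, for consecutive times in this interval,
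\[
|z_{\eta_{t+1}}^{k,b^{t+1}}-z_{\eta_t+1}^{k,b^t}|\le(\|A\|+1)J^dr_k\le\delta_k .
\]
If $\eta_t+1=q_k$, we may replace this index by $0$ at a cost of $r_k$. Lemma~\ref{lem:separate}~(2) shows that $\eta_{t+1}\equiv\eta_t+1\pmod{q_k}$. It also shows that $b_e^{t+1}=b_e^t$ when $\eta_{t+1}$ lies in the core of $H_k^e$.

Put $t_0=t_*-\eta_{t_*}$. Then $b_e^t$ has a constant value $b_e$ for $t\in t_0+H_k^e$. With $b=(b_1,b_2)$, the digits on $[t_0,t_0+q_k)$ spell $w_k^b$, and on this interval
\[
|z_t-z_{t-t_0}^{k,b}|\le J^dr_k+|u_k|+|v_k| .
\]
The $q_{k-1}$ digits on either side of the interval spell $w_{k-1}^{00}$, whatever their labels. So the $E^h$-components of $x_t$ and $p_{t-t_0}^{k,b}$ differ by at most $r_k$. Hence $[t_0,t_0+q_k)$ is a $k$-block.
\end{proof}

The next claim is where the persistence of neutral errors is used.

\begin{clm}\label{clm:quiet}
Every time in a quiet $k$-block has a $(k+1)$-label.
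\end{clm}

\begin{proof}
Let $[t_0,t_0+q_k)$ be a quiet $k$-block of type $c$, and let $Z$ be a zone of level $k$. At least $\#Z/2$ elements $t\in Z$, other than the first element, satisfy $\Delta_{t_0+t}\le r_{k+1}$. For each of them, $t_0+t$ has a $(k+1)$-label $(iq_k+t',b)$, with $0\le t'<q_k$, such that
\[
|z_{t_0+t}-z_{iq_k+t'}^{k+1,b}|\le2r_{k+1} .
\]
Consequently $|z_t^{k,c}-z_{t'}^{k,c_i(b)}|\le\delta_k+2r_{k+1}+r_k<s_k$. By Lemma~\ref{lem:separate}~(2), $t'=t$, and the words $w_k^c$ and $w_k^{c_i(b)}$ agree on all of $Z$.

There are at most $4J$ pairs $(i,b)$. So one of them occurs for a set $S\subset Z$ with $\#S\ge\#Z/(8J)\ge2d$. For this pair, put
\[
e_t=z_{t_0+t}-z_{iq_k+t}^{k+1,b}\in E^c,\qquad t\in Z .
\]
The digits agree on $Z$, so $e_{t+1}=Ae_t$ there. Since $|e_t|\le2r_{k+1}$ on $S$, Lemma~\ref{lem:linear}~(1) gives
\[
|e_t|\le2C_A(8J)^{d-1}r_{k+1}\le J^dr_{k+1},\qquad t\in Z .
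\]
Thus $(iq_k+t,b)$ is a $(k+1)$-label of $t_0+t$ for every $t\in Z$.
\end{proof}

Let $V_k$ be the set of times in $[0,n)$ that lie in no $k$-block.

\begin{clm}\label{clm:count}
We have $\sum_{k\ge k_0}s_k^\alpha\,\#V_k\le C\big(1+\sum_{0\le t<n}\Delta_t^\alpha\big)$.
\end{clm}

\begin{proof}
Let $\Gamma_k=\#\{t\in[0,n):\Delta_t>r_k\}$. Let $L_k$ be $q_k$ times the least number of intervals of length $q_k$ that cover $V_k\cup\{-1,n\}$. Then $\#V_k\le L_k\le(n+2)q_k$. Claim~\ref{clm:block} gives $L_{k_0}\le5q_{k_0}(2+\Gamma_{k_0})$.

At most $3\Gamma_{k+1}/q_{k-1}$ of the $k$-blocks are not quiet. By Claims~\ref{clm:block} and~\ref{clm:quiet}, each time in $V_{k+1}$ is within $2q_{k+1}$ of such a block or of $V_k\cup\{-1,n\}$. The $2q_{k+1}$-neighborhood of an interval of length $q_k$ is covered by five intervals of length $q_{k+1}$. Therefore
\[
L_{k+1}\le5JL_k+15J^2\Gamma_{k+1} .
\]
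Since $g\alpha\ge1$, \eqref{eq:scales} gives $5Js_{k+1}^\alpha\le s_k^\alpha/2$. In particular $\sum_ks_k^\alpha L_k$ is finite. Multiplying the recursion by $s_{k+1}^\alpha$ and summing, we obtain
\[
\sum_{k\ge k_0}s_k^\alpha L_k\le C\Big(1+\sum_{k\ge k_0}s_k^\alpha\Gamma_k\Big).
\]
By bounded geometry and \eqref{eq:scales},
\[
\sum_{k\ge k_0}s_k^\alpha\Gamma_k\le C\sum_{0\le t<n}\ \sum_{k:\,r_k<\Delta_t}r_k^\alpha\le C\sum_{0\le t<n}\Delta_t^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binding}]
Let $[\psi]_\alpha\le1$, and let $\psi_k^b$ be the average of $\psi(\pi(p_t^{k,b}))$ over $0\le t<q_k$. By \eqref{eq:balanced}, the number
\[
\overline\psi_{k+1}:=\frac1{m_k}\sum_{0\le i<m_k}\psi_k^{c_i(b)}
\]
does not depend on $b$. By \eqref{eq:models}, $|\psi_{k+1}^b-\overline\psi_{k+1}|\le(2r_k)^\alpha$ for every $b$ and $k\ge k_0-1$. Averaging this inequality gives $|\overline\psi_{k+2}-\overline\psi_{k+1}|\le(2r_k)^\alpha$.

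Since $\psi_k^{00}=\int\psi\dif\mu_{\cO_k}$, it follows that $\mu_{\cO_k}$ converges to some $\mu\in\cM_T$, and that
\[
\Big|\psi_k^b-\int\psi\dif\mu\Big|\le Cr_{k-1}^\alpha,\qquad k\ge k_0 .
\]
Subtract a constant so that $\int\psi\dif\mu=0$. Then $|\psi|\le C$. By bounded geometry, every $k$-block $I$ satisfies
\[
\Big|\sum_{t\in I}\psi(T^tx)\Big|\le q_k(\delta_k^\alpha+Cr_{k-1}^\alpha)\le Cs_{k+1}^\alpha\,\#I .
\]
The sets $V_k$ increase with $k$ and eventually equal $[0,n)$. Each difference $V_{k+1}\setminus V_k$ is a disjoint union of $k$-blocks. Hence
\[
|\cS_n\psi(x)|\le C\,\#V_{k_0}+C\sum_{k\ge k_0}s_{k+1}^\alpha\,\#V_{k+1} .
\]
Claim~\ref{clm:count} now gives \eqref{eq:binding}. By Lemma~\ref{lem:embed}, $K$ has no periodic point.
\end{proof}

This completes the proof of Theorem~\ref{thm:torus}.

\subsection{Proof of Theorem~\ref{thm:smooth}}
Let $B$ be the closed unit ball of $\R^d$, which we identify with $\pi(B)$. By the choice of norm, a $T$-orbit segment contained in $B$ is an $A$-orbit segment. Let $P:\R^d\to W$ be the orthogonal projection.

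Identify $W$ with $\mathbb C^{d_0}$ so that $A$ is diagonal, with entries $\lambda_j=e^{2\pi i\theta_j}$. These numbers are algebraic. By Baker's theorem \cite[Chapter~3]{Bak75}, there are $c,b>0$ such that
\[
|\lambda^\kappa-1|\ge c|\kappa|^{-b}\quad\text{whenever $\kappa\in\Z^{d_0}$ and }\lambda^\kappa:=\prod_j\lambda_j^{\kappa_j}\ne1 .
\]
Fix an integer $r>b+d_0+1$. Given $\psi\in C^r$, expand its restriction to $B\cap W$ in a Fourier series $\sum_\kappa\psi_\kappa$ with respect to the rotations of the $d_0$ coordinates. Then $\psi_\kappa\circ A=\lambda^\kappa\psi_\kappa$ and $\|\psi_\kappa\|_{C^1}\le C(1+|\kappa|)^{1-r}\|\psi\|_{C^r}$. Put
\[
\overline\psi=\sum_{\lambda^\kappa=1}\psi_\kappa,\qquad u=\sum_{\lambda^\kappa\ne1}\frac{\psi_\kappa}{\lambda^\kappa-1}.
\]
On $B\cap W$ we then have
\begin{equation}\label{eq:cohom}
\psi=\overline\psi+u\circ A-u,\qquad\overline\psi\circ A=\overline\psi,\qquad\|u\|_{C^1}\le C\|\psi\|_{C^r}.
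\end{equation}

Choose smooth functions $\chi_0,\chi_1:[0,\infty)\to[0,1]$ as follows: $\chi_0$ has maximum $1$ and compact support in $(0,1/2)$, while $\chi_1$ equals $1$ near $0$ and vanishes on $[1/2,\infty)$. Define $\phi_*(x)=\chi_0(|Px|)\chi_1(|x-Px|)$ on $B$, and $\phi_*=0$ elsewhere. Then $\phi_*$ is smooth, $\phi_*\le\phi_*\circ P$ on $B$, and $\phi_*$ is $A$-invariant on $B\cap W$.

Let $\phi=\phi_*+\psi$ with $\|\psi\|_{C^r}<\ve$. For $z\in B\cap W$, the Birkhoff averages of $\phi$ at $z$ converge to $(\phi_*+\overline\psi)(z)$. Hence $\phi_*+\overline\psi\le\beta(\phi)$ on $B\cap W$, and $\beta(\phi)\ge1-\ve$.

Consider an orbit segment $x_0,\dots,x_{l-1}$ in $B$, and put $z_t=Px_t$. By Lemma~\ref{lem:linear}~(2), $\sum_t|x_t-z_t|\le C_A$. Also $|z_{t+1}-Az_t|\le\|A\|\,|x_t-z_t|$. So \eqref{eq:cohom} gives
\[
\sum_{t<l}\phi(x_t)\le\sum_{t<l}(\phi_*+\overline\psi)(z_t)+\sum_{t<l}\big(u(Az_t)-u(z_t)\big)+C\ve\le l\beta(\phi)+C\ve .
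\]
Outside $B$ we have $\phi-\beta(\phi)\le2\ve-1$. Choose $\ve\le1/4$ so that the last error $C\ve$ is at most $1/4$. Cutting an arbitrary orbit at its visits to $X\setminus B$, we obtain
\[
\cS_n\phi(x)-n\beta(\phi)\le\tfrac14-\tfrac14\,\#\{0\le t<n:T^tx\notin B\}.
\]
Thus $\gamma(\phi)\le1/4$, and every maximizing measure gives full mass to $\bigcap_{t\in\Z}T^tB=B\cap W$. The only periodic point of this set is $0$, and $\phi(0)<\ve<\beta(\phi)$. This proves the first assertion. The second follows because $\phi_*$ is smooth. \qed

\section{On generic symplectic diffeomorphisms}\label{se:symp}

In this section $(X,\omega)$ is as in Theorem~\ref{thm:symp}, with a fixed Riemannian metric. We obtain a binding pair as a limit of periodic orbits that satisfy \eqref{eq:binding} with a common constant.

A {\bf $\delta$-chain} of $f$ is a finite sequence with $\dist(fx_t,x_{t+1})\le\delta$. For a periodic orbit $\cO$ of $f$, let $L(f,\cO)$ be the infimum of the numbers $C$ with the following property: there is $\delta>0$ such that
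\begin{equation}\label{eq:chain}
\Big|\sum_{t<n}\psi(x_t)-n\int\psi\dif\mu_\cO\Big|\le C\Big(1+\sum_{t<n}\dist(x_t,\cO)^\alpha\Big)
\end{equation}
for every $\delta$-chain $x_0,\dots,x_{n-1}$ and every $\psi$ with $[\psi]_\alpha\le1$.

\begin{defn}
Let $B>1$. A periodic orbit $\cO$ of period $q$ is {\bf $B$-elliptic} if the following hold.
\begin{itemize}
\item Along $\cO$, $Df^q$ has a pair of simple non-real eigenvalues of modulus one, and $1$ is not an eigenvalue.
\item Let $E$ be the plane field of this pair along $\cO$, and $F$ its invariant complement. The projections onto $E$ along $F$ have norm less than $B$.
\item There is a $Df$-invariant Euclidean norm $|\cdot|'$ on $E$ with $B^{-1}|e|<|e|'<B|e|$ for $e\ne0$.
\end{itemize}
\end{defn}

A simple eigenvalue of modulus one stays on the unit circle under symplectic perturbation. Hence a $B$-elliptic orbit has a $B$-elliptic continuation for all nearby maps in $\Symp$.

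\subsection{Proof of Theorem~\ref{thm:symp}}
We need the next two statements, whose proofs are deferred to \S~\ref{sse:perturb}.

\begin{lem}\label{lem:usc}
The number $L(f,\cO)$ is finite. Suppose that $f_j\to f$ uniformly, and that $\cO_j$ are periodic orbits of $f_j$, of the same period as $\cO$, converging to $\cO$. Then $\limsup_jL(f_j,\cO_j)\le L(f,\cO)$.
\end{lem}

\begin{prop}\label{prop:step}
Let $\cO$ be a $B$-elliptic orbit of $f\in\Symp$, and let $C>\max(24B^3,L(f,\cO))$. Then there is $f'\in\Symp$ with a $B$-elliptic orbit $\cO'$ of larger period such that $L(f',\cO')<C$. Moreover, $f'$ and $\mu_{\cO'}$ can be taken arbitrarily close to $f$ and $\mu_\cO$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:symp}]
Let $\cU$ be the open set of maps that have a $B$-elliptic orbit for some $B$. Newhouse \cite{New77} proved that a generic $f\in\Symp$ is either Anosov or has a periodic orbit with exactly two eigenvalues of modulus one, both non-real. So the union of $\cU$ with the open set of Anosov maps is dense. By Theorem~\ref{thm:HLMXZ}, it suffices to show that TPO fails on a residual subset of $\cU$.

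A {\bf cell} consists of the following data:
\begin{itemize}
\item a non-empty open set $\cV\subset\cU$, and constants $B$ and $C>24B^3$;
\item a continuous family $(\cO_f)_{f\in\cV}$ of $B$-elliptic orbits of some period $q$, with $L(f,\cO_f)<C$;
\item a closed set $\cN$ of probability measures on $X$, containing every $\mu_{\cO_f}$ in its interior, whose members have no atom of mass greater than $2/q$.
\end{itemize}
The mass of the largest atom is an upper semi-continuous function of the measure. So by Lemma~\ref{lem:usc}, every non-empty open subset of $\cU$ contains a cell. By Proposition~\ref{prop:step} and Lemma~\ref{lem:usc}, every non-empty open subset of a cell contains a subcell, meaning a cell with the same $B$ and $C$, a larger period, and a smaller set $\cN$.

Choose a maximal family of disjoint cells. Inside each of them choose a maximal family of disjoint subcells, and continue inductively. The union of each generation is open and dense in $\cU$.

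A map $f$ in all these unions lies in a nested sequence of cells, with orbits $\cO_k$ and a common constant $C$. Along a subsequence, $\cO_k$ converges in the Hausdorff metric to a compact invariant set $K$, and $\mu_{\cO_k}$ converges to an invariant measure $\mu$. This measure belongs to every set $\cN$ in the sequence, so it has no atoms. Applying \eqref{eq:chain} to a fixed orbit segment and letting $k\to\infty$ shows that $(K,\mu)$ is a binding pair. By Lemma~\ref{lem:reduce}, TPO fails for $f$.
\end{proof}

\subsection{On perturbations of elliptic orbits}\label{sse:perturb}
We start with a version for chains of the comparison used in \cite{BZ15} and \cite[Appendix~A]{GG24}. Let $\cO$ have period $q$, and let $D\ge1$. Say that $x_0,\dots,x_{q-1}$ is {\bf $D$-tracked} by $\cO$ if, for some $y\in\cO$,
\[
\sum_{t<q}\dist(x_t,f^ty)^\alpha\le D\sum_{t<q}\dist(x_t,\cO)^\alpha .
\]
When $[\psi]_\alpha\le1$, the right side then bounds $|\sum_{t<q}\psi(x_t)-q\int\psi\dif\mu_\cO|$.

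\begin{clm}\label{clm:track}
Suppose that all orbit segments of length $q$ starting in a set $Z$ are $D$-tracked by $\cO$. Then, for small $\delta$, all $\delta$-chains of length $q$ starting in $Z$ are $2D$-tracked by $\cO$. For $Z=X$ the hypothesis holds with some $D$.
\end{clm}

\begin{proof}
There is $\eta>0$ such that, for every $\eta$-chain of length $q$ with $\dist(x_0,\cO)\le\eta$, the nearest points of $\cO$ form an orbit segment. Such a chain is $1$-tracked. If instead $\dist(x_0,\cO)>\eta$, then the sum on the right is at least $\eta^\alpha$. Replacing a $\delta$-chain by the orbit of $x_0$ changes both sums by amounts tending uniformly to $0$ with $\delta$. This proves the first assertion. For the second, take $D=\max\big(1,q(\diam X/\eta)^\alpha\big)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:usc}]
For finiteness, cut a chain into pieces of length $q$ and one shorter piece, and apply Claim~\ref{clm:track}.

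For the second assertion, choose diffeomorphisms $h_j$ of $X$, converging to the identity in the $C^1$ topology, with $h_j(\cO)=\cO_j$. Given $\delta>0$, for large $j$ the map $h_j^{-1}$ sends $(\delta/2)$-chains of $f_j$ to $\delta$-chains of $f$. Apply \eqref{eq:chain} to these chains and to $\psi\circ h_j$. The conclusion follows because the Lipschitz constants of $h_j$ and $h_j^{-1}$ tend to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Identify a neighborhood of each $p\in\cO$ with a neighborhood of $0$ in $T_pX$, by a Darboux chart whose derivative at $0$ is the identity.

We use the symplectic Franks lemma in the following form. If a symplectic linear map $\Lambda$ is close to $D_pf$, then a $C^1$ small symplectic perturbation of $f$, supported in an arbitrarily small neighborhood of $p$, equals $\Lambda$ near $p$ in such charts. To see this, note that the germ $f^{-1}\circ\Lambda$ has a $C^2$ generating function that vanishes at $p$ together with its gradient, and whose Hessian is small. It suffices to multiply this function by a cut-off function.

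Let $q$ be the period of $\cO$. The spaces $E$ and $F$ are symplectically orthogonal. So after a small perturbation we may assume that $f$ is linear near $\cO$, that it preserves $E$, $F$ and $|\cdot|'$, and that $f^q$ acts on $E$ as a rotation of finite order $m\ge2$. By Lemma~\ref{lem:usc}, we can keep $L(f,\cO)<C$. Fix $C'\in[24B^3,C)$ and $\delta>0$ such that \eqref{eq:chain} holds with the constant $C'$. Put $q'=mq$.

Given a small $\rho>0$, call a point {\bf inner} if it is within $\rho$ of $\cO$, and {\bf outer} otherwise. Let $\hat x$ be the point of $\cO$ nearest to $x$ if $x$ is inner, and let $\hat x=x$ if $x$ is outer. Choose $\rho$ so small that the following hold:
\begin{itemize}
\item the map $x\mapsto\hat x$ sends $\rho$-chains to $\delta$-chains, and it sends $\rho$-chains of inner points to orbit segments in $\cO$;
\item the first $q'$ iterates of an inner point stay in the region where $f$ is linear and the charts distort distances by a factor less than $2$, and their distance to $\cO$ is much smaller than the distance between distinct points of $\cO$.
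\end{itemize}
Let $r\in(0,\rho/2)$ be a small number, to be fixed below. Let $\cO'$ be the orbit of a non-zero vector of $E$ so small that $\cO'$ lies within $r$ of $\cO$. Its period is $q'$.

{\bf Tracking near $\cO$.} Let $x$ be inner, put $p=\hat x$, and write $x=e+e'$ with $e\in E_p$ and $e'\in F_p$. Choose $y\in\cO'\cap E_p$ minimizing $|e-y|'$. For $0\le t<q'$, a point of $\cO'$ nearest to $f^tx$ has the form $f^ty'$ with $y'\in\cO'\cap E_p$. With $\Lambda_t=D_pf^t$, we have
\[
\begin{split}
|\Lambda_t(x-y)|&\le|\Lambda_te'|+B|e-y'|'\\
&\le|\Lambda_te'|+B^2|\Lambda_t(e-y')|\le3B^3|\Lambda_t(x-y')| .
\end{split}
\]
Hence $\dist(f^tx,f^ty)\le12B^3\dist(f^tx,\cO')$. By Claim~\ref{clm:track}, there is $\delta'\in(0,\rho)$ such that every $\delta'$-chain of length $q'$ starting at an inner point is $C'$-tracked by $\cO'$.

{\bf The estimate for $\cO'$.} Let $x_0,\dots,x_{n-1}$ be a $\delta'$-chain with $n_0$ outer points, and let $[\psi]_\alpha\le1$. Put $\Delta_t=\dist(x_t,\cO')$, $I=\int\psi\dif\mu_\cO$ and $I'=\int\psi\dif\mu_{\cO'}$. Then $|I-I'|\le r^\alpha$ and $\dist(x_t,\cO)^\alpha\le\Delta_t^\alpha+r^\alpha$. Write
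\[
\begin{split}
\sum_t\big(\psi(x_t)-I'\big)={}&\sum_t\big(\psi(\hat x_t)-I\big)+n_0(I-I')\\
&+\sum_{x_t\text{ inner}}\Big[\big(\psi(x_t)-I'\big)-\big(\psi(\hat x_t)-I\big)\Big].
\end{split}
\]
By \eqref{eq:chain}, the first sum on the right has absolute value at most
\[
C'\Big(1+\sum_{x_t\text{ outer}}\Delta_t^\alpha\Big)+C'r^\alpha n_0 .
\]
For the last sum, note that there are at most $n_0+1$ maximal runs of inner points. Cut each run into pieces of length $q'$ and one shorter piece. On a piece of length $q'$, the terms $\psi(\hat x_t)-I$ add up to zero, so by tracking the piece contributes at most $C'\sum\Delta_t^\alpha$, the sum being taken over the piece. Each time in a shorter piece contributes at most $\Delta_t^\alpha+2r^\alpha$. Altogether,
\[
\Big|\sum_t\big(\psi(x_t)-I'\big)\Big|\le C'\Big(1+\sum_t\Delta_t^\alpha\Big)+(C'+1+2q')r^\alpha(1+n_0).
\]
Outer points satisfy $\Delta_t\ge\rho/2$, so $n_0\le(2/\rho)^\alpha\sum_t\Delta_t^\alpha$. The numbers $C'$, $q'$ and $\rho$ do not depend on $r$. Therefore $L(f,\cO')<C$ when $r$ is small.

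{\bf Restoring ellipticity.} In the charts, the derivative along $\cO'$ preserves $E$, $F$ and $|\cdot|'$. For small $r$, the strict inequalities involving $B$ hold along $\cO'$ too. Apply the Franks lemma at one point of $\cO'$, keeping this orbit fixed. On $F$, make a small change so that the return map has no eigenvalue $1$. On $E$, where the return map is the identity, compose with a small rotation for $|\cdot|'$ whose eigenvalues are non-real and differ from those on $F$.

For the resulting map $f'$, the orbit $\cO'$ is $B$-elliptic. By Lemma~\ref{lem:usc}, $L(f',\cO')<C$ if the perturbation is small. Finally, $\mu_{\cO'}\to\mu_\cO$ as $r\to0$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:prime}}\label{app:prime}

Call a prime $m\in(J/2,J]$ bad if $m\theta$ is not $J$-good. For such a prime there are $p\in\Z$ and $1\le j\le J$ with $|jm\theta-p|<1/(2J^2)$. If $m',j',p'$ is a second such triple, then $|pj'm'-p'jm|<1$. So all the fractions $p/(jm)$ arising in this way are equal. Let $D\le J^2$ be the denominator of their common value in lowest terms.

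Since $D\mid jm$, we have $\|D\theta\|\le|jm\theta-p|<1/(2J^2)$. As $\theta$ is $J$-good, this forces $D>J$. Thus $D\nmid j$, and hence $m\mid D$. Every bad prime therefore divides $D$. Since $(J/2)^3>J^2$, there are at most two of them. \qed

\section{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

The product $\prod_{i=1}^N(1-x^{2^i})$ involves only even powers of $x$, with coefficients $\pm1$. So the coefficients of $P_N$ lie in $\{-1,0,1\}$. The order of vanishing at $1$ is clear.

Write $P_N=(1-x)^3S$, where $S=\sum_iS_ix^i\in\Z[x]$ has degree $2^{N+1}-2$. Modulo $2$,
\[
S\equiv(1+x+x^2)(1+x)^{2^{N+1}-4}\equiv(1+x+x^2)\sum_{0\le i<2^{N-1}}x^{4i} .
\]
Hence $S_i$ is odd whenever $0\le i\le\deg S$ and $i\not\equiv3\pmod4$.

Let $Q$ be the truncation of $P_N$ to degrees less than $j$, where $1\le j\le\deg S+3$. Suppose that $Q=(1-x)^3S'$. Since $Q(0)=1$, we have $j\ge4$ and $\deg S'\le j-4$. From $S\equiv S'\pmod{x^j}$ we get $S_{j-3}=S_{j-2}=0$. The first equality forces $j-3\equiv3\pmod4$. Since $\deg S\equiv2\pmod4$, it follows that $j-2\le\deg S$. But then $S_{j-2}$ is odd, a contradiction. \qed

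\end{document}
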